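\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\no}{\noindent}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\proof}{\no{\em Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{Separated nets in metabelian groups\\ and wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an infinite finitely generated metabelian group contains separated nets which are not biLipschitz equivalent, unless it is virtually cyclic. Such nets also exist in every amenable wreath product with nontrivial lamps and infinite base, and in every non-abelian free solvable group. The proof counts biLipschitz maps, and needs no description of the quasi-isometries of the group.
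\end{abstract}

\section{Introduction}

Let $G$ be an infinite group with a finite symmetric generating set $S$ and left invariant word metric $d$. Every subset of $G$ is separated, so a {\em net} in $G$ is simply a subset which is $b$-dense for some $b$, meaning that it meets every closed ball of radius $b$. Two nets are {\em equivalent} if there is a biLipschitz bijection between them. Gromov asked whether all separated nets in a given space are equivalent \cite[p.~23]{Gro93}. They are if $G$ is non-amenable \cite{Why} or virtually cyclic. Burago and Kleiner \cite{BK} and McMullen \cite{McM} showed that they are not if $G=\Z^d$, $d\geq2$. Dymarz and Navas \cite{DN} asked whether inequivalent nets exist in every amenable group which is not virtually cyclic. This has been verified for nilpotent groups, and for some groups whose quasi-isometries can be described explicitly.

We answer the question for two large classes of groups.

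\begin{theorem}\label{T1}
Let $G$ be an infinite finitely generated metabelian group. If $G$ is virtually cyclic, then all nets in $G$ are equivalent. Otherwise $G$ contains continuum many pairwise inequivalent nets.
\end{theorem}

\begin{theorem}\label{T2}
A finitely generated amenable group of either of the following forms contains continuum many pairwise inequivalent nets:

(a) a wreath product $A\wr Q$, with $A$ nontrivial and $Q$ infinite;

(b) a group $F_k/[R,R]$, where $F_k$ is free of rank $k$ and $R$ is a nontrivial normal subgroup of infinite index.

\no In particular, this holds for all non-abelian free solvable groups of finite rank.
\end{theorem}

Both theorems come from one criterion. Write $B_r$ for the closed ball of radius $r$ about the identity, and $V(r)=|B_r|$. A finite set $\Om\subset G$ is {\em sufficiently invariant} if $|\Om B_1\setminus\Om|/|\Om|$ is small enough in terms of the parameters chosen so far. For a function $e$ from $G$ to a Hilbert space, put
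$$|\nabla e|^2(x)=\frac1{4|S|}\sum_{s\in S}|e(xs)-e(x)|^2,\qquad \|\nabla e\|^2=\sum_{x\in G}|\nabla e|^2(x).$$
Fix a Lipschitz map $h$ from $G$ to a Hilbert space. Let $L,m\geq1$ and $r\geq2$ be integers, and let $0<\eta<1$. An {\em $(L,r,m,\eta)$-move on $\Om$} is an $L$-Lipschitz map $g:G\ra G$ for which there is a finitely supported function $e$ with $\|\nabla e\|^2\leq\eta|\Om|$ and
\begin{equation}\label{move}
d(g(x),x)\leq r,\qquad |h(g(x))-h(x)-e(x)|\leq m\qquad(x\in\Om).
\end{equation}
We call an amenable group {\em stiff} if $h$ can be chosen with the following property. For every $L$ there is a $K=K(L)$, and for all $L,m,\eta$ there is a $c=c(L,m,\eta)$, such that for every $r$, each sufficiently invariant $\Om$ has a partition into {\em cells} satisfying:
\begin{itemize}
\item each cell has at most $r^c$ points;
\item each $(L,r,m,\eta)$-move on $\Om$ sends all but at most $K\eta|\Om|$ points of $\Om$ into their own cells.
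\end{itemize}

\begin{theorem}\label{T3}
A stiff group which is not virtually nilpotent contains continuum many pairwise inequivalent nets.
\end{theorem}

\no{\bf Remarks}

1. We do not settle the question of Dymarz and Navas in general. Our results leave it open for solvable groups of derived length three, and for the Grigorchuk group.

2. The virtually nilpotent case of Theorem \ref{T1} is not new; we take it from \cite{DKLL}. The groups $\Z^d$ are stiff, but they grow too slowly for the counting argument.

3. The base $Q$ in Theorem \ref{T2} may be any infinite finitely generated amenable group. It need not be solvable or finitely presented.

\medskip
The first amenable examples of exponential growth were the lamplighter groups $A\wr\Z$ with $A$ finite, due to Dymarz \cite{Dym}. Dymarz and Navas \cite{DN} treated lattices in SOL, certain higher rank analogues, and the solvable Baumslag--Solitar groups. Genevois and Tessera \cite{GT} treated finite lamps over one-ended finitely presented groups; see \cite{Dum} for further lamplighter-like groups. These arguments rest on rigidity theorems for quasi-isometries. To our knowledge Theorem \ref{T1} is new already for $\Z\wr\Z$, for the free metabelian group of rank two, and for Baumslag's finitely presented metabelian group. That $\Z^d$, $d\geq 2$, has continuum many classes of nets is due to Magazinov \cite{Mag}.

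Three ingredients of our proofs come from elsewhere. Selecting a scale which carries little energy is a form of coarse differentiation, as in \cite{EFW}. Studying a metabelian group through submodules spanned by cones goes back to Bieri and Strebel \cite{BS}. The partition in Lemma \ref{partition} is the minimal label construction of \cite{Bro}.

\bigskip
\centerline{\large Outline of the proofs}
\medskip

{\em Theorem \ref{T3} implies Theorems \ref{T1} and \ref{T2}.}
We show that the groups concerned are stiff. In the metabelian case, $h$ is the projection to an abelian quotient $\Z^d$. By the maximal inequality, a move keeps the rays starting at $x$ inside fixed cones, for all $x$ outside a set of density $O(\eta)$. A ray and its image stay at bounded distance. So the displacement at $x$ can be expanded in each of the $2^d$ orthants, and this confines it to a set of polynomial size. For wreath products, two opposite rays confine it to a finite set. It is essential that the exceptional set has density $O(\eta)$, and not merely $O(\sqrt\eta)$.

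{\em Theorem \ref{T3}.}
Suppose every $1$-dense set $X$ has an $L$-biLipschitz bijection $f_X:X\ra G$. Take $N$ partitions of $\Om$ at widely separated scales, and give each cell a random sign. Keep or delete each point of a fixed sparse set according to the majority of its $N$ signs. The resulting net has correlation of order $1/\sqrt N$ with each of the $N$ sign patterns. The energy of $h\circ f_X^{-1}$ per point is bounded, so some scale carries only $O(1/N)$ of it.

Since $G$ grows superpolynomially, there are far fewer maps $f_X$, up to displacement $r$, than sign patterns on cells of size $r^c$. This lets us find a second net $X'$ which is almost uncorrelated with the pattern at that scale, and for which $f_{X'}^{-1}\circ f_X$ is a move with $\eta=O(1/N)$. This map has to carry a proportion of order $1/\sqrt N$ of the points out of their cells. Stiffness allows only $O(1/N)$.

\medskip
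Sections 2 and 3 contain the two reductions, and Section 4 proves Theorem \ref{T3}. Throughout, $o(|\Om|)$ refers to the limit in which $\Om$ becomes invariant while all other parameters stay fixed; it is uniform in the maps and nets involved. For fixed $j$, only $o(|\Om|)$ points lie within distance $j$ of both $\Om$ and its complement.

\section{Reduction of Theorem \ref{T1} to Theorem \ref{T3}}

We start with two general lemmas.

\begin{lemma}\label{baire}
Let $b\geq1$. Either there is an $L$ such that every $b$-dense subset of $G$ admits an $L$-biLipschitz bijection onto $G$, or there are continuum many pairwise inequivalent $b$-dense subsets.
\end{lemma}

\proof
The $b$-dense sets form a compact subspace ${\cal N}\subset2^G$ without isolated points. Let $E_L$ be the set of pairs $(X,Y)\in{\cal N}^2$ which admit an $L$-biLipschitz bijection $X\ra Y$ taking $X\cap B_b$ into $B_L$. The sets $E_L$, $L=1,2,\dots$, are closed, and their union is the relation of equivalence. If they are all nowhere dense, Mycielski's theorem \cite[19.1]{Kec} gives a Cantor set of pairwise inequivalent nets.

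Otherwise there are $L$, a finite set $\Phi$, and $X_0,Y_0\in\cal N$ such that $(X,Y)\in E_L$ whenever $X,Y\in\cal N$ agree with $X_0,Y_0$ on $\Phi$. Given $Z\in\cal N$ and $\gamma\in G$, this applies to
$$X=(X_0\cap\Phi)\cup(\Phi B_1\setminus\Phi)\cup(\gamma Z\setminus\Phi),\qquad Y=Y_0\cup(G\setminus\Phi).$$
Let $\gamma\ra\infty$. After left translations in the domain and the target, the bijections $X\ra Y$ subconverge to an $L$-biLipschitz bijection $Z\ra G$.
\qed

\begin{lemma}\label{partition}
Let $\Gamma$ be a countable group, and let $\Sigma$ and $F$ be finite nonempty subsets with $1\in\Sigma$ and
$$\Big|\bigcap_{u\in\Sigma}uF\Big|\geq(1-\eta)|\Sigma F|.$$
Then every finite $\Om\subset\Gamma$ has a partition into cells of at most $|F|$ points such that, for all but at most $\eta|\Om|$ points $x\in\Om$, the set $x\Sigma\cap\Om$ lies in the cell of $x$.
\end{lemma}

\proof
Give the elements of $\Gamma$ independent uniform labels in $[0,1]$. Let $z(x)$ be the element of $xF$ with the least label, and take the fibers of $z$ in $\Om$ as cells. A fiber lies in a translate of $F^{-1}$. With probability at least $1-\eta$, the least label in $x\Sigma F$ belongs to an element of $\bigcap_uxuF$, and then $z$ is constant on $x\Sigma$. So some labeling has at most $\eta|\Om|$ exceptions.
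\qed

The main step of the reduction is the following.

\begin{lemma}\label{meta}
Suppose $G$ has an abelian normal subgroup $A$ with $Q=G/A\cong\Z^d$, $d\geq1$. Then $G$ is stiff, with $h$ equal to the projection $q:G\ra Q\subset\R^d$.
\end{lemma}

\no{\em Proof of Lemma \ref{meta}.}
We write $Q$ additively, and denote its action on a $\Z Q$-module by $p\cdot a$. Conjugation makes $A$ such a module. Let $I\subset\Z Q$ be its annihilator.

\medskip
\no{\em Claim 1.} There are a finitely generated $\Z Q$-module $M\supset A$, killed by a power of $I$, and a map $\de:G\ra M$ which is the identity on $A$ and satisfies
$$\de(xy)=\de(x)+q(x)\cdot\de(y).$$

\proof
Let $\tilde M=\Z Q\otimes_{\Z G}I_G$, where $I_G$ is the augmentation ideal, and put $\de(x)=1\otimes(x-1)$. The identity holds, $\de(S)$ generates $\tilde M$, and $\de$ restricts to an injective module homomorphism on $A$ \cite[VI.6.3]{HS}. By the Artin--Rees lemma, $I^n\tilde M\cap A\subset IA=0$ for large $n$. Take $M=\tilde M/I^n\tilde M$.
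\qed

Thus $(\de,q)$ embeds $G$ in $M\rtimes Q$. For each of the finitely many associated primes $\mathfrak p$ of $A$, fix $a_{\mathfrak p}\in A$ with annihilator $\mathfrak p$. Let $Q_0$ consist of the elements of $Q$ whose image in every $\Z Q/\mathfrak p$ is a root of unity. The quotient $Q/Q_0$ is torsion free, so we can choose the basis of $Q$ adapted to a splitting $Q=Q_1\oplus Q_0$. We write $p=p'+p''$ accordingly, and use $\|p\|$ for the sup norm. Fix an integer $\kappa\geq1$ with $\|q(s)\|\leq\kappa$ for $s\in S$.

The primes $\mathfrak p$ intersect in $\sqrt I$, so every element of $Q_0$ has a positive multiple which acts unipotently on $M$. Hence the additive group $E$ generated by $Q_0\cdot\de(S)$ is finitely generated. For a sign vector $\eps\in\{\pm1\}^d$ and an integer $\ell\geq1$, set
$$M_\eps^\ell=\sum_{p:\ \eps_ip_i\geq-\ell\ \forall i}p\cdot E,\qquad W_\ell=\bigcap_\eps M^\ell_\eps.$$
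These groups are $Q_0$-invariant.

\medskip
\no{\em Claim 2.} $W_\ell$ is a finitely generated abelian group.

\smallskip
\proof
Write $\Z Q=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. Then $M^\ell_\eps$ is a finitely generated module over $\Z[x_1^{\eps_1},\dots,x_d^{\eps_d}]$, the coordinate ring of a standard chart of $(\mathbb P^1_\Z)^d$. Inverting $x_i$ removes the condition on $p_i$ in the definition of $M^\ell_\eps$. So on the overlap of two charts, the two modules localize to the same subgroup of $M$. They therefore define a coherent sheaf, whose group of global sections is $W_\ell$. The global sections of a coherent sheaf on a projective scheme over $\Z$ are finitely generated \cite[III.5.2]{Har}.
\qed

To measure the size of elements of $W_\ell$, we pass to $M_\C=M\otimes\C$. For $z\in(\C^*)^d$, let $\mathfrak m_z\subset\C Q$ be the corresponding maximal ideal. A {\em functional at $z$} is a nonzero linear functional $\lambda$ on $M_\C$ which vanishes on $\mathfrak m_z^jM_\C$ for some $j$. By Krull's intersection theorem, these functionals separate the points of $M_\C$. On $M_\C/\mathfrak m_z^jM_\C$, the element $p$ acts as $z^p$ times a unipotent map. Therefore
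\begin{equation}\label{term}
|\lambda(p\cdot\de(s))|\leq C_\lambda(1+\|p\|)^j|z^p|\qquad(p\in Q,\ s\in S),
\end{equation}
and $|z^p|=1$ for $p\in Q_0$.

Now fix $L,m,\eta,r$, and put $n_0=4\kappa r$. The constants $C,\ell,\ell_1,\ell_2,\ell_3$ below may depend on $L,m,\eta$, but not on $r$, $\Om$ or the move. A {\em term at $p$} is an element $\pm p\cdot\de(s)$ with $s\in S$. By Claim 1, if $d(y,\tilde y)\leq k$ then $\de(\tilde y)-\de(y)$ is a sum of at most $k$ terms at points within $\kappa k$ of $q(y)$.

An {\em $(\eps,\ell)$-sum} is an element $\xi=\xi_0+\dots+\xi_{n_0}$ of $M$, where $\xi_n$ is a sum of at most $\ell(n+1)$ terms at points $p$ satisfying
$$\eps_ip_i\geq n/4-\ell\quad\mbox{for all }i,\qquad\|p\|\leq2n+\ell.$$
Such an element lies in $M^\ell_\eps$. Adding two of them, or translating one by a bounded element of $Q$, only increases $\ell$ by a bounded amount. Let $\lambda$ be a functional at $z$, choose $\eps$ so that $|z_i|^{\eps_i}\leq1$ for all $i$, and put $\theta=\prod_i|z_i|^{\eps_i}$. By (\ref{term}), every $(\eps,\ell)$-sum $\xi$ satisfies
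\begin{equation}\label{sum}
|\lambda(p\cdot\xi)|\leq C_{\lambda,\ell}\sum_{n=0}^{n_0}(n+1)(1+n+\|p\|)^j\,\theta^{n/4}\qquad(p\in Q_0).
\end{equation}

Let $g$ be an $(L,r,m,\eta)$-move on $\Om$, with $e$ as in (\ref{move}), and put $w=q\circ g-q$. For each $\eps$, fix $t_\eps\in G$ with $q(t_\eps)=\eps$. Call $x$ {\em regular} if, for every $\eps$ and all $0\leq n\leq n_0$,
$$xt_\eps^n\in\Om\qquad\mbox{and}\qquad|e(xt_\eps^n)-e(x)|\leq n/2.$$

\no{\em Claim 3.} All but at most $K_0\eta|\Om|+o(|\Om|)$ points of $\Om$ are regular, where $K_0$ depends only on the group and the choices made before $L,m,\eta,r$. There is an $\ell_1$ such that for every regular $x$ and every $\eps$,
\begin{equation}\label{ray}
\de(xt_\eps^{n_0})=\de(g(x))+q(g(x))\cdot\xi
\end{equation}
for some $(\eps,\ell_1)$-sum $\xi$.

\smallskip
\proof
Write $t=t_\eps$ and $\phi(y)=|e(yt)-e(y)|^2$. Then $\sum_y\phi(y)\leq4|S||t|^2\eta|\Om|$, where $|t|$ is the word length. By the Hardy--Littlewood maximal inequality on the orbits of $t$, all but at most $4\sum_y\phi(y)$ points $x$ satisfy $\sum_{i<n}\phi(xt^i)\leq n/4$ for every $n$. For these points, the Cauchy--Schwarz inequality gives $|e(xt^n)-e(x)|\leq n/2$. This proves the first assertion.

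Let $x$ be regular and put $y_n=g(xt^n)$. By (\ref{move}),
$$\|q(y_n)-q(y_0)-n\eps\|=\|w(xt^n)-w(x)\|\leq n/2+2m.$$
The difference $\de(y_{n+1})-\de(y_n)$ is a sum of at most $L|t|$ terms within $\kappa L|t|$ of $q(y_n)$. The difference $\de(xt^{n_0})-\de(y_{n_0})$ is a sum of at most $r$ terms within $\kappa r=n_0/4$ of $q(y_{n_0})$. Adding these differences gives (\ref{ray}).
\qed

Call $x$ {\em good} if $x$ and all the points $xa_{\mathfrak p}$ are regular. All but at most $K_1\eta|\Om|+o(|\Om|)$ points of $\Om$ are good, with $K_1$ independent of $L,m,\eta,r$.

\medskip
\no{\em Claim 4.} There is an $\ell_2$ such that $\|w(x)'\|\leq\ell_2$ for every good $x$.

\smallskip
\proof
Fix $\mathfrak p$. Put $a=a_{\mathfrak p}$ and $v=g(x)^{-1}g(xa)$, so that $|v|\leq L|a|$. We have $\de(xat_\eps^{n_0})-\de(xt_\eps^{n_0})=q(x)\cdot a$. Subtracting (\ref{ray}) for $x$ from (\ref{ray}) for $xa$, and translating by $-q(g(x))$, we obtain
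$$(-w(x))\cdot a=\de(v)+q(v)\cdot\tilde\xi-\xi,$$
where $\xi$ and $\tilde\xi$ are $(\eps,\ell_1)$-sums. Thus, for some $\ell$, the element $(-w(x))\cdot a$ is an $(\eps,\ell)$-sum for every $\eps$. In particular it lies in $W_\ell$. Identify $\Z Q\,a$ with the domain $D=\Z Q/\mathfrak p$. By Claim 2, the image of $-w(x)$ in $D$ lies in a fixed finitely generated additive subgroup $J\subset D$.

We show that this image lies in a fixed finite set. If $D$ has positive characteristic, then $J$ is finite. Otherwise $J$ is free abelian and $D\otimes\C$ is reduced. By the Nullstellensatz, there are finitely many complex zeros $z$ of $\mathfrak p$ whose evaluations separate the points of $J\otimes\C$. It is enough to bound $|z^{-w(x)}|$ for each of them.

If all $|z_i|=1$, there is nothing to prove. If not, the Artin--Rees lemma gives a $j$ with $\mathfrak m_z^jM_\C\cap\C Q\,a\subset\mathfrak m_za$. So evaluation at $z$ extends from $\C Q\,a$ to a functional $\lambda$ at $z$, and $\lambda((-w(x))\cdot a)=z^{-w(x)}$. In (\ref{sum}) we now have $p=0$ and $\theta<1$, so the right side is bounded independently of $r$.

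Hence the image of $w(x)$ in $\prod_{\mathfrak p}(\Z Q/\mathfrak p)^*$ lies in a fixed finite set. The kernel of the homomorphism from $Q$ to this product is contained in $Q_0$, and the claim follows.
\qed

\no{\em Proof of Lemma \ref{meta} concluded.}
Let $x$ be good and $u=x^{-1}g(x)$. Then $q(u)=w(x)$, and (\ref{ray}) gives
$$\de(u)=\de(t_\eps^{n_0})-w(x)\cdot\xi.$$
Enlarge $\ell_2$ so that $\xi$ and $\de(t_\eps^{n_0})$ are $(\eps,\ell_2)$-sums. Put
$$T_k=\{p\in Q:\ \|p'\|\leq k\ell_2,\ \|p''\|\leq k\kappa r\}.$$
Let $\Sigma\subset M\rtimes Q$ consist of the pairs $(a,p)$ such that $p\in T_1$ and, for every $\eps$, we can write $a=\xi+p\cdot\tilde\xi$ with $(\eps,\ell_2)$-sums $\xi,\tilde\xi$. This is a finite set containing the identity. It does not depend on $g$, and we have shown that $u\in\Sigma$.

Choose $k$, depending only on $\eta$ and $d$, with $|T_{k-1}|\geq(1-\eta/2)|T_{k+1}|$. Let $U$ be the set of elements $(-p)\cdot a$, where $p\in T_{k+1}$ and $a$ is the first coordinate of an element of $\Sigma$. For every $\eps$, an element of $U$ is a sum of two translates of $(\eps,\ell_3)$-sums by elements of $Q_0$ of norm at most $Cr$. Hence $U\subset W_{\ell_3}$.

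Write $W_{\ell_3}$ as the product of a finite group and $\Z^\nu$. Finitely many functionals separate the points of $W_{\ell_3}\otimes\C$, and by (\ref{sum}) each of them is bounded on $U$ by a polynomial in $r$. So the $\Z^\nu$-components of the elements of $U$ have sup norm at most $r^{c_1}$, for an integer $c_1$ independent of $r$. Let $N_i\subset W_{\ell_3}$ consist of the elements whose $\Z^\nu$-component has sup norm at most $ir^{c_1}$. Choose $i$, independent of $r$, with $|N_{i-1}|\geq(1-\eta/2)|N_{i+1}|$, and define
$$F_{k,i}=\{(p\cdot b,p):\ p\in T_k,\ b\in N_i\}.$$
In the coordinates $(b,p)$, left multiplication by an element of $\Sigma$ adds an element of $T_1$ to $p$ and an element of $U$ to $b$. Therefore
$$F_{k-1,i-1}\subset uF_{k,i}\subset F_{k+1,i+1}\qquad(u\in\Sigma).$$
So Lemma \ref{partition} applies to $F=F_{k,i}$. We have $|F|\leq r^c$ with $c$ independent of $r$. A point $x\in\Om$ is sent into its own cell unless it is not good, or is an exception in Lemma \ref{partition}, or has $g(x)\notin\Om$. There are at most $(K_1+1)\eta|\Om|+o(|\Om|)$ such points.
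\qed

\no{\em Proof of Theorem \ref{T1}.}
If $G$ is virtually cyclic, fix a quasi-isometry $G\ra\Z$. Listing the points of a net in the order of their images gives a biLipschitz bijection with $\Z$.

A net in a subgroup of finite index is a net in $G$, so in the remaining cases we may pass to such a subgroup. If $G$ is not virtually nilpotent, take the preimage of a free abelian subgroup of finite index in $G/[G,G]$. Lemma \ref{meta} and Theorem \ref{T3} apply to it.

Finally, suppose $G$ is virtually nilpotent and not virtually cyclic. We may assume it is a lattice in a simply connected nilpotent Lie group of dimension at least $2$. Every such Lie group contains inequivalent separated nets \cite{DKLL}. Suppose all nets in $G$ were equivalent. Given $n$, a sufficiently sparse net $X\subset G$ has the property that $X\times\{1,\dots,n\}$ is biLipschitz to a net in $G$. So $G\times\{1,\dots,n\}$ would be biLipschitz to $G$. Every separated net in the Lie group is biLipschitz to a net in $G\times\{1,\dots,n\}$ for some $n$, and so would be biLipschitz to $G$. This is a contradiction. Lemma \ref{baire} now gives continuum many classes.
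\qed

\section{Reduction of Theorem \ref{T2} to Theorem \ref{T3}}

An element $x$ of $A\wr Q$ consists of a {\em cursor} $q(x)\in Q$ and a finitely supported {\em configuration} $\omega_x:Q\ra A$. The group law is
$$q(xy)=q(x)q(y),\qquad\omega_{xy}(z)=\omega_x(z)\,\omega_y(q(x)^{-1}z).$$
Let $\beta$ be a map from $A$ to a Hilbert space such that $\beta(1)=0$ and $\sup_\alpha|\beta(\alpha\alpha')-\beta(\alpha)|<\infty$ for each $\alpha'\in A$. Then
$$h(x)=\big(\beta(\omega_x(z))\big)_{z\in Q}$$
takes values in an $\ell^2$-sum, and is Lipschitz on every finitely generated subgroup.

\begin{lemma}\label{wreath}
Let $Q$ be infinite, and let $G\subset A\wr Q$ be a finitely generated amenable subgroup with $q(G)=Q$. Suppose there are a constant $c_0>0$ and a symmetric, finitely supported random walk $Z_n$ on $G$, starting at $1$, such that
\begin{equation}\label{diff}
\E|h(xZ_n)-h(x)|^2\geq c_0n\qquad(x\in G,\ n\geq1).
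\end{equation}
Then $G$ is stiff.
\end{lemma}

\no{\em Proof of Lemma \ref{wreath}.}
Give $Q$ the word metric defined by $q(S)$. There is a $\kappa$ such that $\omega_x$ and $\omega_{xs}$ agree outside the ball of radius $\kappa$ about $q(x)$, for all $x\in G$ and $s\in S$. Let $g$ be an $(L,r,m,\eta)$-move on $\Om$, with $e$ as in (\ref{move}). The function $D(x)=d(q(x),q(g(x)))$ is $(L+1)$-Lipschitz.

\medskip
\no{\em Claim 1.} There is an $\ell=\ell(L,m)$ such that the set $Y=\{x\in\Om:D(x)>\ell\}$ has at most $K_0\eta|\Om|+o(|\Om|)$ points, where $K_0$ is independent of $L,m,\eta,r$.

\smallskip
\proof
Let $j$ bound the length of a step of the walk. Fix $n\geq16m^2/c_0$, and put $\ell=(L+1)jn+2\kappa$. Suppose $x\in Y$ and $xB_{jn}\subset\Om$. The vectors $h(xZ_n)-h(x)$ and $h(g(xZ_n))-h(g(x))$ are then supported on disjoint subsets of $Q$. Writing $w=h\circ g-h$, we get from (\ref{diff}) and (\ref{move})
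$$c_0n\leq\E|w(xZ_n)-w(x)|^2\leq8m^2+2\,\E|e(xZ_n)-e(x)|^2.$$
So $\E|e(xZ_n)-e(x)|^2\geq c_0n/4$. The Markov operator of the walk is self-adjoint, and $1-t^n\leq n(1-t)$ on $[-1,1]$. Hence
$$\sum_{x\in G}\E|e(xZ_n)-e(x)|^2\leq n\sum_{x\in G}\E|e(xZ_1)-e(x)|^2\leq4|S|j^2n\,\eta|\Om|.$$
The factor $n$ cancels, and the claim follows.
\qed

\no{\em Claim 2.} There is a finite set $\Sigma\subset G$, depending only on $L$ and $m$, such that $x^{-1}g(x)\in\Sigma$ for all but at most $4(L+1)|Y|+o(|\Om|)$ points $x\in\Om$.

\smallskip
\proof
Consider the words $s\in S^\Z$ all of whose finite subwords project to geodesics in $Q$. They form a nonempty compact shift invariant set, which therefore carries an invariant probability measure. The invertible map $(x,s)\mapsto(xs_1,(s_{i+1})_i)$ preserves the product of counting measure and this measure. Let $x_n$, $n\in\Z$, be the first coordinates of the orbit of $(x,s)$. Then $x_0=x$ and $d(q(x_i),q(x_j))=|i-j|$.

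Apply the maximal ergodic inequality to this map and its inverse. For all but at most $4(L+1)|Y|$ points $x$, we obtain a word $s$ with the following property: for every $n\in\Z$, at most a proportion $1/(2L+2)$ of the indices $i$ between $0$ and $n$, inclusive, have $x_i\in Y$. Put
$$\ell'=\ell+L+\kappa+1,\qquad n_1=2\ell'+1,\qquad n_0=2r+n_1,$$
and discard the $o(|\Om|)$ points with $xB_{n_0}\not\subset\Om$. For the remaining points $D(x)\leq\ell$. Since $D$ is $(L+1)$-Lipschitz, we also have
$$D(x_n)\leq\ell+(|n|+1)/2\qquad(|n|\leq n_0).$$

Let $U_n\subset Q$ be the ball of radius $|n|/2+\ell'$ about $q(x_n)$. Passing from $x_n$ to $x_{n\pm1}$, or from $g(x_n)$ to $g(x_{n\pm1})$, changes the configuration only in $U_n$. For $n=\pm n_0$, the configurations of $x_n$ and $g(x_n)$ agree outside $U_n$, because $d(x_n,g(x_n))\leq r$.

If $n,n'\geq n_1$, then $U_n$ and $U_{-n'}$ are disjoint. So each $z\in Q$ lies outside all the balls $U_{n_1},\dots,U_{n_0}$, or outside all the balls $U_{-n_1},\dots,U_{-n_0}$. Consequently
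$$\omega_{x_n}(z)=\omega_{g(x_n)}(z)\qquad\mbox{for }n=n_1\mbox{ or }n=-n_1.$$
It follows that $\omega_x(z)^{-1}\omega_{g(x)}(z)$ is a product of at most $(L+1)n_1$ values of the functions $\omega_s$, $s\in S$. It also follows that this element is trivial unless $z$ is within $\ell+Ln_1+\kappa$ of $q(x)$. Together with $D(x)\leq\ell$, this leaves finitely many possibilities for $x^{-1}g(x)$.
\qed

\no{\em Proof of Lemma \ref{wreath} concluded.}
Add the identity to $\Sigma$. By amenability there is a set $F$ as in Lemma \ref{partition}, and its size does not depend on $r$. By Claims 1 and 2, the resulting partition has the required properties.
\qed

\no{\em Proof of Theorem \ref{T2}.}
In case (b), put $Q=F_k/R$ and $A=\Z^k$. The Magnus embedding \cite{Mag39} realizes $G$ as a subgroup of $A\wr Q$, in such a way that $q$ is the natural projection onto $Q$. In both (a) and (b), the kernel of $q$ on $G$ contains configurations whose supports go to infinity, so it is not finitely generated. Hence $G$ is not virtually nilpotent. By Lemma \ref{wreath} and Theorem \ref{T3}, it suffices to check (\ref{diff}).

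In case (b), let $\beta$ be the inclusion $\Z^k\subset\R^k$. Choose $a\neq1$ in $R/[R,R]$, and let the steps be $a^{\pm1}$ with equal probability. The left side of (\ref{diff}) equals $n|h(a)|^2$.

In case (a), suppose first that $A$ is infinite. An infinite finitely generated amenable group has an affine isometric action on a Hilbert space with a nonconstant orbit map $\beta$ which is harmonic for simple random walk (Mok, Korevaar--Schoen; see the appendix of \cite{Kle}). Normalize $\beta(1)=0$, and let $Z_n$ perform this walk on the lamp under the cursor. Then $h(xZ_n)$ is a martingale whose increments have constant positive variance, which gives (\ref{diff}).

Suppose next that $A$ is finite and $Q$ is transient. Let $\beta(A)$ be a regular simplex. A step of the walk randomizes the lamp under the cursor, moves the cursor by a simple random walk step, and randomizes the new lamp. Each visited lamp differs from its initial value with probability at least $1/2$. By transience, the expected number of visited sites is at least a constant times $n$. This gives (\ref{diff}).

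There remains the case where $A$ is finite and $Q$ is recurrent. By a theorem of Varopoulos \cite{Woe}, $Q$ has a subgroup $\Z^d$ of finite index $k$, with $d=1$ or $2$. Its preimage in $G$ is $A^k\wr\Z^d$. This group has a Cayley graph isomorphic to one of $(\Z/|A|^k\Z)\wr\Z^d$, so Theorem \ref{T1} applies.
\qed

\section{Construction of a net which is not equivalent to the group}

We now prove Theorem \ref{T3}. Let $G$ be stiff with respect to $h$, and not virtually nilpotent. By Lemma \ref{baire}, it is enough to establish the following.

\begin{lemma}\label{main}
For every integer $L\geq1$ there is a $1$-dense subset of $G$ which admits no $L$-biLipschitz bijection onto $G$.
\end{lemma}

\no{\em Proof of Lemma \ref{main}.}
We may increase $L$, so assume that $h$ is $L$-Lipschitz. Suppose that every $1$-dense set $X$ has an $L$-biLipschitz bijection $f_X:X\ra G$. Choose a retraction $\pi_X:G\ra X$ which moves points by at most $1$, and set
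$$\bar f_X=f_X\circ\pi_X,\qquad H_X=h\circ f_X^{-1}.$$
These maps are defined on $G$, and are $3L$-Lipschitz and $L^2$-Lipschitz respectively. The constants $C,C_1,C_2$ below depend only on $G$, $S$ and $L$.

Let $\Om$ be a sufficiently invariant set which is connected in the Cayley graph. Such sets exist, because some component of a finite set has edge boundary ratio no larger than that of the whole set. Fix $x_0\in\Om$. After composing with left translations, we may assume $\bar f_X(x_0)=1$ for all $X$. Put $\Phi_X=f_X(X\cap\Om)$. Then $|\Phi_X|\leq|\Om|$, and $|\Phi_XB_j\setminus\Phi_X|=o(|\Om|)$ for each fixed $j$.

We regard $\nabla e(x,s)=e(xs)-e(x)$ as a function on $G\times S$, with the norm $\|\nabla e\|$ of the introduction. Then $P=1-\nabla^*\nabla$ is the Markov operator of lazy simple random walk. Put $\tilde P=1-\nabla\nabla^*$. Both operators have finite range, are self-adjoint on $\ell^2$, and have spectrum in $[0,1]$. Moreover $\nabla P=\tilde P\nabla$. For integers $1\leq m<m'$, define
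$${\cal D}_X(m,m')=\sum_{y\in\Phi_X}|\nabla(P^m-P^{m'})H_X|^2(y).$$

\no{\em Claim 1.} If $m_1<\dots<m_{N+1}$ and $\Om$ is sufficiently invariant, then
$$\sum_{k=1}^N{\cal D}_X(m_k,m_{k+1})\leq L^4|\Om|.$$

\proof
Let $\alpha$ equal $\nabla H_X$ over $\Phi_XB_{2m_{N+1}}$, and zero elsewhere. Then $\|\alpha\|^2\leq L^4|\Om|$. Over $\Phi_X$ we have $\nabla P^mH_X=\tilde P^m\alpha$ for all $m\leq m_{N+1}$. Since $\sum_k(t^{m_k}-t^{m_{k+1}})^2\leq1$ on $[0,1]$, the claim follows from the spectral theorem.
\qed

\no{\em Claim 2.} Let $\rho\geq1$ be an integer and $r=13L^2\rho$. If $\Om$ is sufficiently invariant, the $1$-dense sets can be divided into at most $\exp(C_1\rho|\Om|/V(\rho))$ classes, which we call {\em $\rho$-classes}, with the following property. If $X$ and $X'$ are in the same class, then $g=f_{X'}^{-1}\circ\bar f_X$ satisfies $d(g(x),x)\leq r$ for all $x\in\Om$.

\smallskip
\proof
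Let $\Lambda\subset\Om$ be a maximal set containing $x_0$ whose points are more than $2\rho$ apart. The balls of radius $\rho$ about these points are disjoint, so $|\Lambda|\leq2|\Om|/V(\rho)$. Classify the sets $X$ by the restriction of $\bar f_X$ to $\Lambda$. As $\Om$ is connected, $\Lambda$ can be listed, starting at $x_0$, so that each later point is within $5\rho$ of an earlier one. There are thus at most $V(15L\rho)^{|\Lambda|}$ classes, which gives the stated bound.

If $X$ and $X'$ are in the same class and $x\in\Om$, then $d(\bar f_X(x),\bar f_{X'}(x))\leq12L\rho$. Applying $f_{X'}^{-1}$ gives $d(g(x),\pi_{X'}(x))\leq12L^2\rho$.
\qed

\no{\em Claim 3.} Let $X,X',g,r$ be as in Claim 2, and let $N>C_2$, where $C_2$ is a suitable constant. Suppose that $m'>m\geq1$, that $m'\geq Nr^2$, and that
$${\cal D}_X(m,m')\leq L^4|\Om|/N,\qquad{\cal D}_{X'}(m,m')\leq L^4|\Om|/N.$$
If $\Om$ is sufficiently invariant, then $g$ is a $(3L^2,r,3L^2m,C_2/N)$-move on $\Om$.

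\smallskip
\proof
The map $g$ is $3L^2$-Lipschitz. Put $v=H_{X'}-H_X$. Let $e$ equal $(P^mv)\circ\bar f_X$ on $\Om$, and zero elsewhere. We have $v(\bar f_X(x))=h(g(x))-h(\pi_X(x))$ and $|P^mv-v|\leq2L^2m$. So (\ref{move}) holds with $3L^2m$ in place of $m$.

It remains to estimate the energy. Since $|e|\leq Lr+3L^2m$, the edges leaving $\Om$ contribute $o(|\Om|)$. The images under $\bar f_X$ of the endpoints of an edge of $\Om$ are joined by a path of length at most $3L$, and each edge of the Cayley graph lies on a bounded number of these paths. Hence
$$\|\nabla e\|^2\leq C\sum_{y\in\Phi_X}|\nabla P^mv|^2(y)+o(|\Om|).$$
Now write
$$P^mv=(P^m-P^{m'})H_{X'}-(P^m-P^{m'})H_X+P^{m'}v.$$
For $x\in X\cap\Om$, the point $f_X(x)=f_{X'}(g(x))$ lies in $\Phi_{X'}$ unless $g(x)\notin\Om$. So $|\Phi_X\setminus\Phi_{X'}|=o(|\Om|)$. By hypothesis, each of the first two terms therefore has energy at most $L^4|\Om|/N+o(|\Om|)$ on $\Phi_X$.

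For the third term, replace $v$ by zero outside $\Phi_XB_{m'+1}$; this does not change $\nabla P^{m'}v$ over $\Phi_X$. On $\Phi_X$ we have $|v|\leq Lr$, and $(1-t)t^{2m'}\leq1/m'$ on $[0,1]$. So this term has energy at most
$$\frac{L^2r^2|\Om|}{m'}+o(|\Om|)\leq\frac{L^2|\Om|}{N}+o(|\Om|)$$
on $\Phi_X$. Combining the three estimates gives $\|\nabla e\|^2\leq C_2|\Om|/N$.
\qed

We can now fix the parameters. Let $K=K(3L^2)$ be the constant in the definition of stiffness. Choose an odd integer $N>C_2$ so large that $\eta=C_2/N$ satisfies
\begin{equation}\label{N}
2K\eta<\frac1{16V(1)\sqrt N}.
\end{equation}
Put $m_1=1$. Given $m_k$, let $c_k=c(3L^2,3L^2m_k,\eta)$. By Gromov's theorem \cite{Gro81}, the function $V$ is not bounded by any polynomial. So there is a $\rho_k$ such that, with $r_k=13L^2\rho_k$,
\begin{equation}\label{rho}
\frac{C_1\rho_k}{V(\rho_k)}\leq\frac1{256\,N\,V(1)\,r_k^{c_k}}.
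\end{equation}
Choose $m_{k+1}>\max(m_k,Nr_k^2)$, and continue up to $k=N$. Only now do we choose $\Om$. For each $k$, stiffness provides a partition ${\cal P}_k$ of $\Om$ for $(3L^2,r_k,3L^2m_k,\eta)$-moves, with cells of at most $r_k^{c_k}$ points.

Give all cells of all the partitions independent uniform random signs. Let $\si_k(x)$ be the sign of the cell of ${\cal P}_k$ containing $x$, and put $\si_k=0$ outside $\Om$. For $\si=(\si_1,\dots,\si_N)$ and $x\in\Om$, let $\tau_\si(x)$ be the sign of $\si_1(x)+\dots+\si_N(x)$. Fix a maximal subset $Y\subset\Om$ with no two points adjacent, so that $|Y|\geq|\Om|/V(1)$. The set
$$X_\si=G\setminus\{y\in Y:\tau_\si(y)=-1\}$$
is $1$-dense. For $y\in Y$, the second and fourth moments of a sum of random signs give
$$\mu:=\E[\si_k(y)\tau_\si(y)]=\frac1N\,\E\Big|\sum_{j=1}^N\si_j(y)\Big|\geq\frac1{2\sqrt N}.$$

Call $\si$ {\em $k$-quiet} if ${\cal D}_{X_\si}(m_k,m_{k+1})\leq L^4|\Om|/N$. By Claim 1, every $\si$ is $k$-quiet for some $k$. For each $k$, and each $\rho_k$-class which contains $X_{\si'}$ for some $k$-quiet $\si'$, select one such $\si'$. Let ${\cal R}_k$ be the set of these representatives. It is not random.

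\medskip
\no{\em Claim 4.} If $\Om$ is sufficiently invariant, there is a $\si$ such that for every $k$ and every $\si'\in{\cal R}_k$,
$$\sum_{y\in Y}\si_k(y)\tau_\si(y)\geq\frac34\mu|Y|,\qquad\sum_{y\in Y}\si_k(y)\tau_{\si'}(y)\leq\frac14\mu|Y|.$$

\proof
Two summands of the first sum are independent unless the corresponding points share a cell of some ${\cal P}_j$. So this sum has mean $\mu|Y|$ and variance at most $|Y|\sum_jr_j^{c_j}$. As $\Om$ becomes invariant, $|Y|$ tends to infinity. By Chebyshev's inequality, the first inequality holds with probability tending to $1$.

For fixed $\si'$, the second sum is a linear combination of the signs of the cells of ${\cal P}_k$. The squares of its coefficients add up to at most $r_k^{c_k}|Y|$. By Hoeffding's inequality, it exceeds $\mu|Y|/4$ with probability at most
$$\exp\big(-\mu^2|Y|/(32r_k^{c_k})\big).$$
By Claim 2 and (\ref{rho}), we have $|{\cal R}_k|\leq\exp\big(\mu^2|Y|/(64r_k^{c_k})\big)$. So the probability that the second inequality fails for some $k$ and some $\si'\in{\cal R}_k$ tends to $0$.
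\qed

\no{\em Proof of Lemma \ref{main} concluded.}
Take $\si$ as in Claim 4, and a $k$ for which it is $k$-quiet. Let $\si'\in{\cal R}_k$ represent its $\rho_k$-class, and write $X=X_\si$, $X'=X_{\si'}$. By Claim 4,
\begin{equation}\label{flux}
\sum_{x\in X}\si_k(x)-\sum_{x\in X'}\si_k(x)=\frac12\sum_{y\in Y}\si_k(y)\big(\tau_\si(y)-\tau_{\si'}(y)\big)\geq\frac{|\Om|}{8V(1)\sqrt N}.
\end{equation}

The map $g=f_{X'}^{-1}\circ\bar f_X$ restricts to a bijection $X\ra X'$. So the left side of (\ref{flux}) equals
$$\sum_{x\in X}\big(\si_k(x)-\si_k(g(x))\big).$$
By Claim 3, $g$ is a $(3L^2,r_k,3L^2m_k,\eta)$-move on $\Om$. It therefore sends all but at most $K\eta|\Om|$ points of $\Om$ into their own cells of ${\cal P}_k$, and the terms with $x\in\Om$ contribute at most $2K\eta|\Om|$. A term with $x\notin\Om$ vanishes unless $g(x)\in\Om$. In that case Claim 2, with $X$ and $X'$ exchanged, shows that $x\in\Om B_{r_k}\setminus\Om$. These terms contribute $o(|\Om|)$.

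Thus the left side of (\ref{flux}) is at most $2K\eta|\Om|+o(|\Om|)$. For sufficiently invariant $\Om$, this contradicts (\ref{N}) and (\ref{flux}).
\qed

This completes the proof of Theorem \ref{T3}, and with it the proofs of Theorems \ref{T1} and \ref{T2}.

\end{document}
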